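# Every Bazaikin space admits a metric of almost positive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVito and Sherman proved that every Bazaikin space admits a metric of non-negative sectional curvature that is positively curved at some point. We prove that every Bazaikin space admits a metric that is positively curved on an open dense set of full measure. The metric can be chosen arbitrarily close to Bazaikin's metric. Alternatively, it can be chosen so that the points carrying a flat plane form a set of codimension at least two. As an application, a single homotopy type contains infinitely many pairwise non-homeomorphic, almost positively curved 13-manifolds.

## 1. Introduction

Call a tuple $q=(q_1,\dots,q_5)$ of odd integers *admissible* if $\gcd(q_a+q_b,\,q_c+q_d)=2$ for all distinct indices $a,b,c,d$. Let $G=SU(5)$, and let $Sp(2)\subset SU(4)$ be the standard subgroup. For admissible $q$, the action of $S^1\times Sp(2)$ on $G$ given by
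$$(\zeta,h)\cdot g=\operatorname{diag}(\zeta^{q_1},\dots,\zeta^{q_5})\;g\;\operatorname{diag}(h,\zeta^{q_1+\dots+q_5})^{-1}\tag{1}$$
is effectively free. The quotient is the 13-dimensional *Bazaikin space* $\mathcal B_q$. Its *natural metric* is induced by a Cheeger deformation of the bi-invariant metric of $G$ along $K=S(U(4)\times U(1))$, acting on the right.

A non-negatively curved metric is *quasi-positively curved* if at some point all 2-planes have positive curvature. It is *almost positively curved* if such points form an open dense set.

### Previous results

* The natural metric is positively curved exactly when the sums $q_i+q_j$, $i<j$, are all positive or all negative (Bazaikin [Ba], Dearricott–Eschenburg [DE]).
* Kerin [Ke] proved that it is almost positively curved for $q=(1,1,1,1,-1)$, and quasi-positively curved when four of the $q_i$ have the same sign.
* DeVito and Sherman [DS] proved that, up to order and sign, it is almost positively curved in no further case, and that it is quasi-positively curved unless $q=(1,1,1,-1,-3)$. They deduced that every Bazaikin space admits a quasi-positively curved metric.
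* DeVito and Flores [DF] studied the metrics given by Wilking's construction [Wi] whose natural isometry group acts with cohomogeneity two. They showed that these are never almost positively curved, except on the Berger space.

To my knowledge, then, $\mathcal B_{(1,1,1,1,-1)}$ was the only Bazaikin space outside the positively curved family known to admit almost positive curvature.

### New results

**Theorem 1.** *Every Bazaikin space admits a metric of almost positive curvature. More precisely, let $q$ be admissible.*

*(a) The natural metric on $\mathcal B_q$ is a $C^\infty$ limit of non-negatively curved metrics that are positively curved on an open dense set of full measure. These metrics are invariant under the left action of the diagonal torus of $SU(5)$.*

*(b) The manifold $\mathcal B_q$ carries a non-negatively curved metric that is positively curved outside a closed set of Hausdorff codimension at least two. In particular, the points of positive curvature form a connected set.*

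One metric on $G$ serves for all $q$. It is obtained from the metric above by further Cheeger deformations on the left, along $SU(4)\supset SU(3)\supset SU(2)$. Section 2 defines it, and $\gamma_t$ denotes the induced metric on $\mathcal B_q$. Here $t=(t_0,t_2,t_3,t_4)$ is any tuple of positive numbers.

We determine the flat locus of $\gamma_t$ up to codimension two. For $g=(g_{ij})\in G$ put
$$\omega_i(g)=g_{i3}g_{51}+g_{i4}g_{52}-g_{i1}g_{53}-g_{i2}g_{54},$$
$$F_q(g)=\sum_{i=1}^4q_i\bigl(1-|g_{55}|^2-|g_{i5}|^2-|\omega_i(g)|^2\bigr).$$
Let $G^*=\{g\in G:|g_{55}|<1\}$ and $N_q=\{g\in G^*:F_q(g)=0\}$. Let $Z_q\subset G$ be the preimage of the set of points of $\mathcal B_q$ at which $\gamma_t$ has a plane of zero curvature.

**Theorem 2.** *The metric $\gamma_t$ is non-negatively curved, and $Z_q$ is a closed semialgebraic set independent of $t$. There is a semialgebraic set $\Sigma\subset G$ of codimension at least two, independent of $q$, such that*
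$$N_q\subset Z_q\subset N_q\cup\Sigma .$$
*If the six numbers $q_i+q_j$, $1\le i<j\le4$, include both a positive and a negative number, then $Z_q$ has codimension exactly one. Otherwise it has codimension at least two.*

For example, when $q=(1,1,1,-1,-3)$ the natural metric has a flat plane at every point [DS]. The nearby metrics $\gamma_t$ are positively curved off a set of codimension at least two.

Kerin [Ke, Theorem B] found infinitely many pairwise non-homeomorphic, quasi-positively curved Bazaikin spaces with the same cohomology ring. Theorem 1 lets us strengthen this.

**Corollary 3.** *There are infinitely many closed, simply connected, almost positively curved 13-manifolds that are pairwise homotopy equivalent and pairwise non-homeomorphic. None of them is homotopy equivalent to a Bazaikin space whose natural metric is positively curved.*

We do not claim any new metric of everywhere positive curvature.

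### Method and credit

The deformation is Cheeger's [Ch], and the idea of deforming on both sides of the group is Wilking's [Wi]. Iterated deformations were used by Eschenburg and Kerin [EK] and are part of the general framework of [DF]. Gao and Liu [GL] recently combined long subgroup chains with dimension estimates for commuting compressions, in their work on finite quotients of Wallach spaces.

The main new step here is Proposition 7. At a generic point, the deformations along $SU(4)$ and $SU(3)$ leave only two kinds of candidates for flat planes. The first kind is an explicit family, whose members can be horizontal only along $N_q$. The second kind consists of at most six further planes, and the deformation along $SU(2)$ removes these outside codimension two. There is no conflict with [DF], because we give up the cohomogeneity two symmetry.

We use the following standard facts.

* The base of a Riemannian submersion from a compact Lie group with a bi-invariant metric is non-negatively curved. A plane in the base is flat if and only if its horizontal lift is flat. ("Only if" is O'Neill's formula. "If" is [Ta, Theorem 1.1], due to Wilking [Wi] for biquotients.)
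* Sets defined by first-order formulas over $\mathbb R$ are semialgebraic. If all fibres of a semialgebraic map $S\to T$ have dimension at most $d$, then $\dim S\le\dim T+d$ [BCR]. A closed semialgebraic subset of codimension at least two does not disconnect a connected manifold.

## 2. The metrics and their flat planes

Write $\mathbb C^k=\operatorname{span}(e_1,\dots,e_k)\subset\mathbb C^5$, let $SU(k)\subset G$ be the corresponding subgroup, and put $\langle v,w\rangle=w^*v$. For a subspace $W$, let $P_W$ be the orthogonal projection onto $W$. The *compression* of an operator $X$ to $W$ is $X_W=P_WX|_W$. We abbreviate $X_{\mathbb C^k}$ to $X_k$, and put $Q=\operatorname{diag}(q_1,\dots,q_5)$.

### The construction

Let $b(U,U')=-\operatorname{Re}\operatorname{tr}(UU')$. Give
$$\widehat G=SU(2)\times SU(3)\times SU(4)\times G\times K$$
the bi-invariant metric $t_2^{-1}b\oplus t_3^{-1}b\oplus t_4^{-1}b\oplus b\oplus t_0^{-1}b$. Consider
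$$m:\widehat G\to G,\qquad m(l_2,l_3,l_4,g,k)=l_2l_3l_4\,g\,k .$$
Its fibres are the orbits of the free isometric action of $SU(2)\times SU(3)\times SU(4)\times K$ given by
$$(a_2,a_3,a_4,a)\cdot(l_2,l_3,l_4,g,k)=(l_2a_2^{-1},\;a_2l_3a_3^{-1},\;a_3l_4a_4^{-1},\;a_4ga^{-1},\;ak).$$
So there is a unique metric on $G$ for which $m$ is a Riemannian submersion.

Let $d\in U(5)$ be diagonal, and let $h\in U(4)\times U(1)$ satisfy $\det h=\det d$. The isometry
$$(l_2,l_3,l_4,g,k)\mapsto(dl_2d^{-1},\;dl_3d^{-1},\;dl_4d^{-1},\;dgh^{-1},\;hkh^{-1})$$
of $\widehat G$ covers the map $g\mapsto dgh^{-1}$. Hence the action (1) is isometric, and so is the left action of the diagonal torus of $G$, which commutes with it. We obtain a torus-invariant metric $\gamma_t$ on $\mathcal B_q$ and a Riemannian submersion $\widehat G\to(\mathcal B_q,\gamma_t)$. In particular, $\gamma_t$ is non-negatively curved.

### Horizontal vectors

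The group $Sp(2)$ consists of the elements of $SU(4)$ that commute with the conjugate-linear map
$$j(z_1,\dots,z_5)=(-\bar z_3,-\bar z_4,\bar z_1,\bar z_2,0).$$
For $g\in G$ put
$$u=ge_5,\qquad J=gjg^{-1}.$$
Then $Ju=0$, and $J$ restricts to an antiunitary map of $u^\perp$ with square $-1$. Also $Jv\perp v$ for every $v\in\mathbb C^5$.

A *quaternionic line* is a $J$-invariant complex 2-plane $V\subset u^\perp$. Its orthogonal complement in $u^\perp$ is again a quaternionic line, denoted $V'$. A Hermitian operator on $u^\perp$ that commutes with $J$ has $J$-invariant eigenspaces. It therefore has the form $aP_V+a'P_{V'}$ with $a,a'\in\mathbb R$.

Define the real vector space
$$\mathcal E_g=\{X\text{ Hermitian on }\mathbb C^5:\ \langle Xu,u\rangle=0,\ X_{u^\perp}\text{ commutes with }J\}.$$

**Definition.** Let $2\le k\le5$. A real 2-plane $\sigma\subset\mathcal E_g$ is *$k$-commuting* if $[X_W,Y_W]=0$ for all $X,Y\in\sigma$ and all $W\in\{u^\perp,\mathbb C^5,\dots,\mathbb C^k\}$.

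**Proposition 4.** *We have $g\in Z_q$ if and only if $\mathcal E_g$ contains a 2-commuting plane on which $X\mapsto\operatorname{tr}(QX)$ vanishes.*

*Proof.* Tangent vectors at $g$ have the form $iSg$, with $S$ Hermitian and trace-free. Every covector at $g$ has the form $\xi_X(iSg)=\operatorname{tr}(XS)$. Here $X$ is Hermitian and unique up to adding a real multiple of $I$. We normalize it by $\langle Xu,u\rangle=0$.

The Lie algebra of $Sp(2)$ consists of the $iS$ with $S$ Hermitian on $\mathbb C^4$ and anticommuting with $j$. Among Hermitian operators on $\mathbb C^4$, the orthogonal complement of these $S$ consists of the operators commuting with $j$. Indeed, the two spaces are the eigenspaces of the isometric involution $S\mapsto jSj^{-1}$. Hence $\xi_X$ annihilates the tangent space to the $Sp(2)$-orbit exactly when $X\in\mathcal E_g$.

The circle orbit has tangent vector $i(Q-(\operatorname{tr}Q)uu^*)g$, on which $\xi_X$ takes the value $\operatorname{tr}(QX)$. So the cotangent space of $\mathcal B_q$ at $[g]$ is identified with
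$$\{X\in\mathcal E_g:\operatorname{tr}(QX)=0\}.\tag{2}$$

At $(1,1,1,g,1)$ we have
$$dm(iS_2,iS_3,iS_4,iSg,iS_0)=i(S_2+S_3+S_4+S+gS_0g^{-1})\,g .$$
Therefore the vector dual to $m^*\xi_X$, right-translated to the identity of $\widehat G$, is
$$\widehat X=i\,(t_2X_2^\circ,\ t_3X_3^\circ,\ t_4X_4^\circ,\ X^\circ,\ t_0X_K^\circ).\tag{3}$$
Here $^\circ$ denotes the trace-free part, and $X_K=\operatorname{diag}((g^{-1}Xg)_4,0)$.

As $X$ ranges over (2), the vectors $\widehat X$ range bijectively over the horizontal space of $\widehat G\to\mathcal B_q$. Two independent vectors $\widehat X,\widehat Y$ span a flat plane if and only if $[\widehat X,\widehat Y]=0$. Scalar matrices do not affect commutators, and $g$ conjugates $(g^{-1}Xg)_4$ to $X_{u^\perp}$. So this condition says exactly that $\operatorname{span}(X,Y)$ is 2-commuting. ∎

It follows that $Z_q$ is semialgebraic and independent of $t$. It is closed because the bundle of tangent 2-planes is compact.

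By (3), the dual metric on $G$ is
$$|\xi_X|^2=|X^\circ|^2+t_0|X_K^\circ|^2+\sum_{k=2}^4t_k|X_k^\circ|^2 .\tag{4}$$
For $t_2=t_3=t_4=0$ this is the dual of the metric that defines the natural metric, whose Cheeger parameter is determined by $t_0$. Hence $\gamma_t$ converges smoothly to the natural metric as $t_2,t_3,t_4\to0$.

## 3. Two lemmas of linear algebra

Let $X,Y$ be commuting Hermitian operators. A common eigenvector $w$, with $Xw=aw$ and $Yw=bw$, has *joint eigenvalue* $(a,b)\in\mathbb R^2$.

**Lemma 5.** *Let $w_1,\dots,w_r$ be an orthonormal basis of common eigenvectors of $X$ and $Y$, with joint eigenvalues $\Lambda_1,\dots,\Lambda_r$. Let $e=\sum c_iw_i$ be a unit vector.*

*(a) The following are equivalent:*

1. *the compressions of $X$ and $Y$ to $e^\perp$ commute;*
2. *$e$ is an eigenvector of $aX+bY$ for some $(a,b)\in\mathbb R^2\setminus\{0\}$;*
3. *the points $\Lambda_i$ with $c_i\ne0$ lie on an affine line.*

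*(b) Suppose $e=c_1w_1+c_2w_2$. Then $\bar c_2w_1-\bar c_1w_2,\ w_3,\dots,w_r$ is an orthonormal basis of common eigenvectors of the compressions to $e^\perp$. The joint eigenvalues are $|c_2|^2\Lambda_1+|c_1|^2\Lambda_2,\ \Lambda_3,\dots,\Lambda_r$.*

*Proof.* (a) Let $x$ and $y$ be the components of $Xe$ and $Ye$ in $e^\perp$. Compressing the identity $XY=YX$ to $e^\perp$ gives
$$[X_{e^\perp},Y_{e^\perp}]=yx^*-xy^*.$$
This vanishes if $x,y$ are linearly dependent over $\mathbb R$. Conversely, suppose that it vanishes and $x\neq0$. Applying it to $x$ shows that $y=\zeta x$ for some $\zeta\in\mathbb C$. Then $(\zeta-\bar\zeta)xx^*=0$, so $\zeta$ is real. This proves the equivalence of 1 and 2. Condition 2 says that some non-zero linear function on $\mathbb R^2$ is constant on $\{\Lambda_i:c_i\ne0\}$, which is condition 3.

(b) The vectors $w_3,\dots,w_r$ lie in $e^\perp$ and remain eigenvectors of the compressions. The first vector spans their orthogonal complement in $e^\perp$, so it is also an eigenvector. Its eigenvalues are the values on it of the quadratic forms of $X$ and $Y$. ∎

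The next lemma is a version of the known description of flat planes for the natural metric (see [DE], [Ke]). We prove it in the form that we need.

**Lemma 6.** *Every 5-commuting plane $\sigma\subset\mathcal E_g$ has a basis*
$$P_V,\qquad Y=\lambda P_{V'}+yu^*+uy^*,$$
*where $V$ is a quaternionic line, $\lambda\in\mathbb R$ and $y\in V'$.*

*Proof.* By Lemma 5(a), there is a basis $X,Y$ of $\sigma$ such that $u$ is an eigenvector of $X$. Since $\langle Xu,u\rangle=0$, we have $Xu=0$. So $X=aP_V+a'P_{V'}$ for some quaternionic line $V$. Put $y=Yu\in u^\perp$. Then $Xy=YXu=0$.

If $y\ne0$, then one of $a,a'$ vanishes, and we may take $X=P_V$. If $y=0$, then $X$ and $Y$ are independent commuting operators on $u^\perp$ with $J$-invariant common eigenspaces. They therefore span $\operatorname{span}(P_V,P_{V'})$ for some $V$, and again we may take $X=P_V$.

Now $Y$ preserves $V$, and $Y|_V$ commutes with $J$, so $Y|_V$ is a real scalar. Subtracting a multiple of $P_V$, we may assume $Y|_V=0$. Then $y\in V'$. Moreover $Y_{u^\perp}$ vanishes on $V$ and commutes with $J$, so it is a real multiple of $P_{V'}$. ∎

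## 4. Commuting planes at a generic point

Let $g\in G^*$. Multiplying $u$ by a unit complex number changes neither $\mathcal E_g$ nor the definitions above. We do so to arrange that
$$e_5=cu+sz,\qquad c=|g_{55}|,\quad s=\sqrt{1-c^2}>0,$$
with $z\in u^\perp$ a unit vector. Put
$$n=-su+cz,\qquad V_0=V_0(g)=\operatorname{span}(u,z,Jz)^\perp,\qquad P_0=P_0(g)=P_{V_0}.$$
Then $V_0$ is a quaternionic line, $P_0\in\mathcal E_g$, and there is an orthogonal decomposition
$$\mathbb C^4=\mathbb Cn\oplus\mathbb C\,Jz\oplus V_0.\tag{5}$$
We have $u=ce_5-sn$ and $Je_5=sJz$. Direct computation gives $\langle Je_5,e_i\rangle=\omega_i(g)$. Hence, for $i\le4$,
$$|\langle n,e_i\rangle|=|g_{i5}|/s,\qquad|\langle Jz,e_i\rangle|=|\omega_i(g)|/s.\tag{6}$$
Combining (5) and (6),
$$F_q(g)=s^2\operatorname{tr}(QP_0(g)).\tag{7}$$

Call a plane in $\mathcal E_g$ *exceptional* if it does not contain $P_0(g)$. Let
$$\Omega=\{g\in G:\ g_{55}\ne0,\ g_{45}\neq0,\ \omega_4(g)\ne0\}\subset G^*.$$

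**Proposition 7.** *Let $g\in\Omega$. Then $\mathcal E_g$ contains at most six exceptional 3-commuting planes. For each of them, the compressions to $\mathbb C^3$ of a basis have three non-collinear joint eigenvalues.*

*Proof.* Since $g\in\Omega$, we have $c>0$, and by (5) and (6)
$$e_4=\alpha n+\beta Jz+f,\qquad\alpha\ne0,\quad\beta\neq0,\quad f\in V_0.\tag{8}$$
The data $c,\alpha,\beta,f$ do not depend on any choice of plane. Let $\sigma$ be an exceptional 3-commuting plane, with a basis $P=P_V$, $Y$ as in Lemma 6.

**Step 1: the line $V$ determines $\sigma$.** If $Pz=0$, then $V'=\operatorname{span}(z,Jz)$ and $P=P_0$, which is excluded. So $Pz\neq0$. Put
$$\eta=\frac sc\,P_{V'}z,\qquad\rho=|\eta|^2,\qquad w=u+\eta .$$
Then
$$Pe_5=sPz\ne0,\qquad(I-P)e_5=cw\ne0,\tag{9}$$
so $e_5$ is not an eigenvector of $P$.

The compressions to $\mathbb C^4$ commute. By Lemma 5(a), $e_5$ is therefore an eigenvector of $Y+aP$ for some real $a$. This operator commutes with $I-P$, so $w$ is also an eigenvector of it. Since $Pw=0$, we get $Yw=\mu w$ for some real $\mu$.

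The components of this equation in $u^\perp$ and $\mathbb Cu$ are
$$y+\lambda\eta=\mu\eta,\qquad\langle\eta,y\rangle=\mu .$$
With $\kappa=\mu-\lambda$, they give $y=\kappa\eta$, $\mu=\kappa\rho$ and $\lambda=\kappa(\rho-1)$. Since $Y\ne0$, we have $\kappa\ne0$. After rescaling,
$$Y=(\rho-1)P_{V'}+\eta u^*+u\eta^*.\tag{10}$$
Thus $V$ determines $\sigma$. If $\eta=0$, then $z\in V$, so $V'=V_0$ and $Y=-P_0$, which is excluded. Hence $\rho>0$.

**Step 2: coordinates for $V$.** By Step 1, $z$ lies in neither $V$ nor $V'$. The vector $v=Pz/|Pz|^2$ satisfies $\langle v,z\rangle=1$. It is orthogonal to $Jz$, because $\langle Pz,Jz\rangle=\langle Pz,JPz\rangle=0$. Hence
$$v=z+\tau x,\qquad\tau>0,\quad x\in V_0,\quad|x|=1 .$$
The vector $P_{V'}z=z-v/(1+\tau^2)$, and hence also $\eta$, is a positive multiple of
$$v'=z-\tau^{-1}x .$$
Since $V=\operatorname{span}(v,Jv)$, the pair $(\tau,x)$ determines $\sigma$.

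**Step 3: the compressions to $\mathbb C^4$.** Put $w'=\eta-\rho u$. By (10), the following is an orthogonal basis of $\mathbb C^5$ consisting of common eigenvectors of $(P,Y)$:
$$\begin{array}{c|cccc}
\text{vector}&v,\ Jv&w&w'&Jv'\\ \hline
\text{joint eigenvalue}&A=(1,0)&B=(0,\rho)&C=(0,-1)&D=(0,\rho-1)
\end{array}$$
The points $A,B,C$ form a non-degenerate triangle. Since $\rho>0$, the point $D$ is interior to the side $BC$.

By (9), $e_5$ is a combination of $v$ and $w$ with both coefficients non-zero. By Lemma 5(b), compressing to $\mathbb C^4$ replaces $v$ and $w$ by a single common eigenvector, whose joint eigenvalue $E$ is interior to the side $AB$. This eigenvector may be taken to be the projection of $v$ to $\mathbb C^4$. Since $z=se_5+cn$, that projection is $cn+\tau x$.

The vector $w'$ lies in $\operatorname{span}(u,z,x)\cap\mathbb C^4=\operatorname{span}(n,x)$ and is orthogonal to $cn+\tau x$. So it is a multiple of $n-(c/\tau)x$. The compressions $(P_4,Y_4)$ therefore have the following orthogonal basis of common eigenvectors:
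$$\begin{array}{c|cccc}
\text{vector}&Jz+\tau Jx&n+\frac\tau c\,x&Jz-\frac1\tau Jx&n-\frac c\tau\,x\\ \hline
\text{joint eigenvalue}&A&E&D&C
\end{array}\tag{11}$$
The quadrilateral $AEDC$ is obtained from the triangle $ABC$ by cutting off the corner $B$ along $ED$. It is strictly convex, and its vertices occur in this cyclic order.

**Step 4: finiteness.** The compressions to $\mathbb C^3$ commute, and no three of $A,E,D,C$ are collinear. By Lemma 5(a), $e_4$ is a combination of at most two of the vectors in (11).

Since $\alpha\ne0$ in (8), one of these has joint eigenvalue $E$ or $C$. Since $\beta\ne0$, the other has joint eigenvalue $A$ or $D$. Thus
$$e_4=\alpha(n+ax)+\beta(Jz+bJx),\qquad a\in\Bigl\{\frac\tau c,-\frac c\tau\Bigr\},\quad b\in\Bigl\{\tau,-\frac1\tau\Bigr\}.\tag{12}$$
Comparing with (8), and using that $x$ and $Jx$ are orthonormal, we get
$$f=\alpha a\,x+\beta b\,Jx,\qquad|f|^2=|\alpha|^2a^2+|\beta|^2b^2.\tag{13}$$

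For $(a,b)=(\tau/c,\tau)$ or $(-c/\tau,-1/\tau)$, the right side of the second equation is strictly monotone in $\tau$. Each of these choices allows at most one $\tau>0$. For each of the other two choices, multiplying by $\tau^2$ gives a quadratic equation in $\tau^2$ with non-zero leading coefficient. Each of these allows at most two values $\tau>0$. So there are at most six triples $(\tau,a,b)$.

For each triple, the real-linear map $x\mapsto\alpha ax+\beta bJx$ of $V_0$ multiplies lengths by $(|\alpha|^2a^2+|\beta|^2b^2)^{1/2}>0$. It is therefore injective, and the first equation of (13) determines $x$. By Step 2, there are at most six planes $\sigma$.

**Step 5: non-collinearity.** The two joint eigenvalues occurring in (12) are adjacent vertices of $AEDC$, and both coefficients are non-zero. By Lemma 5(b), the joint eigenvalues of $(P_3,Y_3)$ are an interior point of that side and the two endpoints of the opposite side. By strict convexity, these three points are not collinear. This property does not depend on the basis of $\sigma$. ∎

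**Proposition 8.** *Let $\Sigma_0$ be the set of $g\in\Omega$ for which $\mathcal E_g$ contains an exceptional 2-commuting plane. Then $\Sigma=\Sigma_0\cup(G\setminus\Omega)$ is semialgebraic and has codimension at least two in $G$.*

*Proof.* Both sets are defined by first-order formulas, so they are semialgebraic.

The sets $\{g_{55}=0\}$ and $\{g_{45}=0\}$ have codimension two, because $g\mapsto ge_5\in S^9$ is a submersion. The second of them contains $G\setminus G^*$. On $G^*$, the map $g\mapsto Je_5/|Je_5|\in S^7\subset\mathbb C^4$ is equivariant for left multiplication by $SU(4)$, so it is a submersion. Hence $\{g\in G^*:\omega_4(g)=0\}$ has codimension two. This deals with $G\setminus\Omega$.

The set $\Omega$ is defined in terms of the last two rows of $g$, so it is invariant under left multiplication by $SU(3)$. Fix $g\in\Omega$. For each exceptional 3-commuting plane in $\mathcal E_g$, choose an orthonormal basis of $\mathbb C^3$ that diagonalizes its compressions. By Proposition 7, this gives a set $R\subset\mathbb C^3$ of at most 18 unit vectors.

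Let $l\in SU(3)$. Replacing $g$ by $lg$ replaces $u$ by $lu$ and $J$ by $lJl^{-1}$. Also $l$ fixes $e_4$ and $e_5$. So conjugation by $l$ maps $\mathcal E_g$ onto $\mathcal E_{lg}$ and $P_0(g)$ to $P_0(lg)$. It gives a bijection between the exceptional 3-commuting planes at $g$ and those at $lg$.

Suppose $lg\in\Sigma_0$. Then one of these planes at $lg$ also has commuting compressions to $\mathbb C^2$. Its three joint eigenvalues on $\mathbb C^3$ are not collinear. By Lemma 5(a), $e_3$ is orthogonal to one of its three common eigenvectors. Hence
$$\{l\in SU(3):lg\in\Sigma_0\}\subset\bigcup_{r\in R}\{l\in SU(3):\langle lr,e_3\rangle=0\}.$$
Each set on the right is the preimage of a great $S^3\subset S^5$ under the submersion $l\mapsto lr$. So it has dimension $6$.

The cosets $SU(3)g$ are the fibres of the map sending $g$ to its last two rows. The target of this map is a Stiefel manifold of dimension $16$. Therefore $\dim\Sigma_0\le16+6=22=\dim G-2$. ∎

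## 5. Proofs of the theorems

### Proof of Theorem 2

The first sentence of the theorem was proved in Section 2. Take $\Sigma$ from Proposition 8. Its definition does not involve $q$.

*The inclusion $Z_q\subset N_q\cup\Sigma$.* Let $g\in Z_q\setminus\Sigma$, and let $\sigma$ be a plane given by Proposition 4. Since $g\in\Omega\setminus\Sigma_0$, this plane contains $P_0(g)$. Hence $\operatorname{tr}(QP_0(g))=0$, and $g\in N_q$ by (7).

*The inclusion $N_q\subset Z_q$.* Let $g\in N_q$, so that $\operatorname{tr}(QP_0)=0$. The operators
$$Y=\lambda P_{V_0'}+yu^*+uy^*,\qquad\lambda\in\mathbb R,\quad y\in V_0',$$
form a 5-dimensional subspace of $\mathcal E_g$. They vanish on $V_0$ and commute with $P_0$. Their compressions to $u^\perp$ also commute with $P_0$.

Require the compression of $Y$ to $\operatorname{span}(n,Jz)$ to be scalar, and require $\operatorname{tr}(QY)=0$. These are $3+1$ real linear conditions, so there is a solution $Y\neq0$. By (5), $Y_4$ is a real multiple of $(I-P_0)_4$. The same relation then holds for the compressions to $\mathbb C^3$ and $\mathbb C^2$. So $\operatorname{span}(P_0,Y)$ is 2-commuting, and $g\in Z_q$ by Proposition 4.

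*The dimension of $N_q$.* The smooth map $V_0:G^*\to\operatorname{Gr}_2(\mathbb C^4)$ is $SU(4)$-equivariant, hence a surjective submersion. By (7), $N_q$ is the preimage of the zero set of
$$\phi:\operatorname{Gr}_2(\mathbb C^4)\to\mathbb R,\qquad\phi(W)=\operatorname{tr}(QP_W).$$
At the coordinate planes, $\phi$ takes the values $q_i+q_j$, $1\le i<j\le4$. These are not all zero, because
$$(q_1+q_2)+(q_1+q_3)-(q_2+q_3)=2q_1\ne0.$$
Since $\phi$ is real analytic on a connected manifold, its zero set has codimension at least one. So does $N_q$.

If the values $q_i+q_j$ include both signs, then $N_q$ disconnects $G^*$. The manifold $G^*$ is connected, being the complement in $G$ of a submanifold of codimension eight. So $N_q$ has codimension exactly one.

Otherwise, to study $\phi^{-1}(0)$ we may change the sign of $\phi$ and permute coordinates so that $q_1\le\dots\le q_4$ and $q_1+q_2\ge0$. The numbers $d_i=|P_We_i|^2$, $i\le 4$, lie in $[0,1]$ and have sum $2$. Hence
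$$\phi(W)=\sum_{i=1}^4q_id_i\ \ge\ q_1d_1+q_2(2-d_1)=(q_1+q_2)+(q_2-q_1)(1-d_1).$$
Both terms on the right are non-negative. If $\phi(W)=0$, then $q_2=-q_1$. Since the $q_i$ are odd, this gives $q_2-q_1>0$, and so $d_1=1$. Thus $\phi^{-1}(0)$ is contained in $\{W:e_1\in W\}\cong\mathbb{CP}^2$, and $N_q$ has codimension at least four.

Together with the two inclusions, this proves the statements about the codimension of $Z_q$. ∎

### Proof of Theorem 1

The map $G\to\mathcal B_q$ is a smooth fibre bundle, and $Z_q$ is a union of fibres. So the set of points of $\mathcal B_q$ carrying a flat plane is closed, and its Hausdorff codimension equals the codimension of $Z_q$.

(a) By Theorem 2, this codimension is at least one for all positive $t$. So $\gamma_t$ is positively curved on an open dense set of full measure. Torus invariance was shown in Section 2, and convergence to the natural metric follows from (4).

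(b) Put $q_0=-(q_1+\dots+q_5)$. Any five of the six numbers $q_0,\dots,q_5$, in any order, form an admissible tuple whose Bazaikin space is diffeomorphic to $\mathcal B_q$ ([EKS]; see also [DS, Proposition 2.3]).

Sort the six numbers as $r_1\le\dots\le r_6$. If $r_3+r_4\ge0$, take $q'=(r_3,r_4,r_5,r_6,r_2)$. Otherwise take $q'=(r_1,r_2,r_3,r_4,r_5)$. The pairwise sums of the first four entries of $q'$ are all non-negative in the first case and all negative in the second. By Theorem 2, $Z_{q'}$ has codimension at least two, so its complement is connected. The metric $\gamma_t$ on $\mathcal B_{q'}\cong\mathcal B_q$ has the required properties. ∎

## 6. Proof of Corollary 3

We use the following facts from [Ba] and [FZ]; see also [DS, Section 2.2]. The space $\mathcal B_q$ is simply connected. If $x$ generates $H^2(\mathcal B_q;\mathbb Z)\cong\mathbb Z$, then $x^2$ generates $H^4(\mathcal B_q;\mathbb Z)\cong\mathbb Z$. With $q_0$ as above,
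$$|H^6(\mathcal B_q;\mathbb Z)|=\frac18|\sigma_3(q_0,\dots,q_5)|=\frac1{24}\Bigl|\sum_{i=0}^5q_i^3\Bigr|,\qquad p_1(\mathcal B_q)=\frac12\Bigl(\sum_{i=0}^5q_i^2\Bigr)x^2,$$
where $\sigma_3$ is the third elementary symmetric polynomial.

For odd $k\geq3$, the tuple $(1,1,1,k,-k)$, which appears in [Ke], is admissible. Let $M_k$ be its Bazaikin space. By Theorem 1, $M_k$ admits almost positive curvature. We have $H^6(M_k;\mathbb Z)=0$ and $p_1(M_k)=(k^2+6)x^2$. Rational Pontryagin classes are homeomorphism invariants [No], so the $M_k$ are pairwise non-homeomorphic. For the same reason, none is homeomorphic to $\mathcal B_{(1,1,1,1,-1)}$.

Suppose that the natural metric on $\mathcal B_q$ is positively curved. After a change of sign, $q_i+q_j\ge2$ for $1\le i<j\le5$. Apply the identity $(a+b+c)^3-a^3-b^3-c^3=3(a+b)(a+c)(b+c)$ twice. With $p=q_1+q_2+q_3$, this gives
$$8\,|H^6(\mathcal B_q;\mathbb Z)|=(q_1+q_2)(q_1+q_3)(q_2+q_3)+(p+q_4)(p+q_5)(q_4+q_5)\ge8+32 .$$
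So no $M_k$ is homotopy equivalent to $\mathcal B_q$.

It remains to show that the $M_k$ fall into finitely many homotopy types. This is a standard Postnikov argument. Each $M_k$ is the base of a principal circle bundle with total space $SU(5)/Sp(2)$, which is an $S^5$-bundle over $S^9$. Hence the groups $\pi_i=\pi_i(M_k)$ do not depend on $k$. They satisfy $\pi_2\cong\pi_5\cong\mathbb Z$ and $\pi_1=\pi_3=\pi_4=0$, and $\pi_i$ is finite for $i\ne2,5,9$.

Let $T_i$ be the $i$-th Postnikov stage of $M_k$. It is determined by $T_{i-1}$ and a class in the finitely generated group $H^{i+1}(T_{i-1};\pi_i)$. We have $T_4=\mathbb{CP}^\infty$, and the later stages are constrained as follows.

* For $i=5$, the class is $\pm x^3$, because $H^6(T_5;\mathbb Z)$ injects into $H^6(M_k;\mathbb Z)=0$. Consequently $T_5,\dots,T_8$ have the rational cohomology of $\mathbb{CP}^2$.
* For $i=9$, the group $H^{10}(T_8;\pi_9)$ is therefore finite.
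* For all other $i\ge 6$, the group $H^{i+1}(T_{i-1};\pi_i)$ is finite because $\pi_i$ is finite.

So there are finitely many possibilities for $T_{13}$. This stage determines the homotopy type of a simply connected 13-dimensional complex. Hence infinitely many of the $M_k$ are homotopy equivalent to one another. ∎
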